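\documentclass[prd,aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\stau}{\tilde\tau}
\newcommand{\He}{{}^4\mathrm{He}}
\newcommand{\Li}{{}^6\mathrm{Li}}
\newcommand{\Eth}{E_{\rm th}}

\begin{document}

\title{Big-bang nucleosynthesis with a long-lived stau
including $^6$Li production by spallation tritons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stau-induced spallation of helium-4 has been regarded as a process that
switches off the catalyzed production of $^6$Li. We show that, for a
stau--neutralino mass difference of 50--100 MeV, it makes more $^6$Li than
the catalysis it replaces. In the nuclear model used so far for the
spallation rate, a quarter to a third of the tritons are fast enough to fuse
with ambient helium, and
$\Delta(^6{\rm Li/H})\simeq(4\text{--}6)\times10^{-5}\,\Delta({\rm D/H})$.
The bound on the stau abundance becomes 7--10 times stronger with unchanged
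observational input, and about 100 times stronger with the present stellar
limit on $^6$Li.
\end{abstract}

\maketitle

\section{Introduction}

Heavy charged particles with a long lifetime appear in many extensions of the
Standard Model, and Big-Bang Nucleosynthesis (BBN) is a sensitive probe of
them. A negatively charged particle binds to $^4$He at a temperature near
8 keV and catalyzes the fusion of helium and deuterium into
$^6$Li~\cite{Pospelov,Hamaguchi,PPS}.

A supersymmetric example is a stau $\stau$ that lies above a bino-like
neutralino $\tilde\chi_1^0$ by a small mass difference $\delta m$. The stau is
long-lived for lack of phase space~\cite{Jittoh06,Citron}, and for
$\delta m\sim0.1$ GeV it can reduce the $^7$Li
abundance~\cite{Jittoh07,Bird}. Jittoh {\it et al.}~\cite{Jittoh11} found that
such a stau also breaks up the helium nucleus to which it is bound, mainly by
\begin{equation}
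 (\stau\,\He)\to\tilde\chi_1^0+\nu_\tau+{\rm t}+{\rm n}.
 \label{eq:spal}
\end{equation}
They concluded that spallation outruns the catalyzed fusion for
$\delta m\gtrsim26$ MeV, so that D and $^3$He, rather than $^6$Li, constrain
the stau. Later studies kept this picture~\cite{Kohri14,Sato16}. In
particular, Eq.~(31) of Ref.~\cite{Kohri14} takes the $^6$Li yield to be
proportional to
\begin{equation}
 \frac{\Gamma_{\rm CF}}{\Gamma_{\rm CF}+\Gamma_{\rm sp}+1/\tau},
 \label{eq:old}
\end{equation}
where $\Gamma_{\rm CF}$ and $\Gamma_{\rm sp}$ are the rates of catalyzed fusion
and of spallation, and $\tau$ is the stau lifetime. This yield vanishes when
spallation is fast.

In this article we follow the triton of reaction (\ref{eq:spal}) before it
thermalizes, and include
\begin{equation}
 {\rm t}+\He\to\Li+{\rm n},
 \label{eq:sec}
\end{equation}
whose threshold is $\Eth=8.39$ MeV in the plasma frame. Reaction
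(\ref{eq:sec}) is a well-known source of $^6$Li in
hadronic~\cite{Dimopoulos,KKM} and electromagnetic~\cite{Jedamzik,Cyburt}
showers. Its applications closest to ours are to helium broken by the
energetic decay of a bound charged particle~\cite{Kaplinghat} and by pion
absorption~\cite{PP}. To our knowledge it has not been considered for
reaction (\ref{eq:spal}).

One might expect it to be unimportant here, since a spectator triton has a
mean energy of only 4 MeV. However, the neutralino can absorb any momentum, and
the triton can recoil against it. We find that this recoil makes the spectrum
hard enough for $^6$Li to give the leading constraint.

In Section~\ref{sec:spal} we calculate the triton spectrum and the number of
$^6$Li nuclei made per spallation. In Section~\ref{sec:ab} we solve for the
spallation history and derive the bounds on the stau. Section~\ref{sec:sum} is
a summary. The integrals were evaluated by hand, from the series in the
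Appendix and by elementary quadrature, with errors of a few percent. No
reaction network code was used.

\section{Spallation of helium 4 and secondary $^6$Li}
\label{sec:spal}

We use the interaction of Ref.~\cite{Jittoh11},
\begin{equation}
\begin{split}
 \mathcal L={}&\stau^*\,\overline{\tilde\chi_1^0}\,
 (g_LP_L+g_RP_R)\,\tau\\
 &+\sqrt2\,G_F\,\bar\nu_\tau\gamma^\mu P_L\tau\,J_\mu+{\rm h.c.},
\end{split}
\end{equation}
with $|g_R|=\sqrt2\,g\tan\theta_W\sin\theta_\tau$. We also use its reference
point, $m_{\stau}=350$ GeV and $\sin\theta_\tau=0.8$, where $|g_R|^2=0.163$.
Only $g_R$ contributes at leading order in $1/m_\tau$.

The integral over the neutralino momentum removes the momentum delta function
at negligible cost in energy. The neutrino direction is then uncorrelated with
the nuclear fragments. Averaged over this direction, the lepton tensor is
$4G_F^2|g_R|^2m_{\tilde\chi}E_\nu\delta^{\mu\nu}/m_\tau^2$. We multiply it by
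the normalization $(8m_{\stau}m_{\tilde\chi}E_\nu)^{-1}$ and by the neutrino
phase space $E_\nu^2/\pi$, and obtain
\begin{equation}
\begin{split}
 \Gamma&=K\sum_fE_\nu^2\sum_{\mu=0}^3
 |\langle f|J_\mu(0)|i\rangle|^2,\\
 K&=\frac{G_F^2|g_R|^2}{2\pi m_{\stau}m_\tau^2}
 =4.85\times10^{-15}\ {\rm s^{-1}\,MeV^{-8}},
\end{split}
\label{eq:master}
\end{equation}
with the stau at the origin.

The same formula gives the free decay to
$\tilde\chi_1^0\nu_\tau e\bar\nu_e$. There the angular average of
$\sum_\mu|J_\mu|^2$ is $32E_eE_{\bar\nu}$, so that
\begin{equation}
 \tau=\frac{2520\,\pi^4}{K\,\delta m^8}
 =5.1\times10^3\,{\rm s}\,
 \Bigl(\frac{100\ {\rm MeV}}{\delta m}\Bigr)^{8}.
 \label{eq:life}
\end{equation}
The muon channel is negligible for $\delta m\lesssim120$ MeV.

\subsection{Triton spectrum in
$(\stau\,\He)\to\tilde\chi_1^0+\nu_\tau+{\rm t}+{\rm n}$}

The energy release is
\begin{equation}
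\begin{split}
 \Delta&=\delta m-(m_{\rm t}+m_{\rm n}-m_{\rm He})-E_b\\
 &=\delta m-21.45\ {\rm MeV},
\end{split}
\end{equation}
where the masses are nuclear masses and $E_b=347$ keV is the binding energy of
$(\stau\,\He)$~\cite{PPS}.

We adopt the nuclear model of Ref.~\cite{Jittoh11}: one-body currents,
Gaussian wave functions, and plane waves in the final state. Its size
parameters are $a=9866$ MeV$^2$ for $^4$He and $a_{\rm t}=5238$ MeV$^2$ for the
triton. The matrix element, rederived in the Appendix, is
\begin{equation}
\begin{split}
 \sum_\mu|J_\mu|^2={}&2(1+3g_A^2)\,|\psi|^2\,S\,
 \Bigl(\frac{8\pi}{3a}\Bigr)^{3/2}\\
 &\times(M_{\rm d}-M_{\rm x})^2,
\end{split}
\label{eq:amp}
\end{equation}
with the spin sum understood and
\begin{equation}
\begin{split}
 M_{\rm d}&=\exp\Bigl[-\frac{\bm q_{\rm t}^2}{3a}\Bigr],\\
 M_{\rm x}&=\exp\Bigl[-\frac{\bm q_{\rm n}^2}{3a}
 -\frac{(\bm q_{\rm t}+\bm q_{\rm n})^2}{6(a+a_{\rm t})}\Bigr].
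\end{split}
\end{equation}
Here $g_A=1.275$, $|\psi|^2=(2\alpha m_{\rm He})^3/\pi$, and
$S=[4aa_{\rm t}/(a+a_{\rm t})^2]^3=0.744$.

In the direct term $M_{\rm d}$ the triton is a spectator. In the exchange term
$M_{\rm x}$ the converted nucleon stays in the triton, which takes the recoil.
The exchange term is required by isospin. At
$\bm q_{\rm t}+\bm q_{\rm n}=0$ the vector current is the total isospin
lowering operator, which annihilates $^4$He, and the two terms must cancel.

Let $E$ and $E'$ be the kinetic energies of the triton and the neutron. Each
particle contributes $\sqrt{2m^3E}\,dE/(2\pi^2)$ to the phase space, and
$E_\nu=\Delta-E-E'$. The triton spectrum is therefore proportional to
\begin{equation}
\begin{split}
 F(E)=\sqrt E\int_0^{\Delta-E}\!\!dE'\,&\sqrt{E'}\,(\Delta-E-E')^2\\
 &\times\bigl\langle(M_{\rm d}-M_{\rm x})^2\bigr\rangle,
\end{split}
\label{eq:F}
\end{equation}
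where the brackets denote the average over the angle between
$\bm q_{\rm t}$ and $\bm q_{\rm n}$. With $N=\int_0^\Delta F\,dE$, the rate is
\begin{equation}
\begin{split}
 \Gamma_{\rm tn}&=\frac{K(1+3g_A^2)|\psi|^2S}{\pi^4}
 \Bigl(\frac{8\pi m_{\rm t}m_{\rm n}}{3a}\Bigr)^{3/2}N\\
 &=1.18\times10^{-6}\ {\rm s^{-1}}\,(N/{\rm MeV^5}).
\end{split}
\end{equation}

The normalized spectrum $F/N$ depends only on $\Delta$. It is independent of
the couplings, of $m_{\stau}$ and of $|\psi|^2$. Table~\ref{tab:spec} shows
that 22--35\% of the tritons lie above $\Eth$ for $\Delta=20$--100 MeV.

\begin{table}[t]
\caption{Properties of the triton spectrum: the norm $N$, the fraction $F_>$
above $\Eth$, the moment $w$ of Eq.~(\ref{eq:w}), and the branching ratio
estimated from Eq.~(\ref{eq:br}).}
\label{tab:spec}
\begin{tabular}{lcccccc}\hline
$\Delta$ [MeV] & 20 & 30 & 40 & 60 & 80 & 100\\ \hline
$N$ [$10^4$ MeV$^5$] & 0.241 & 1.96 & 7.87 & 48.6 & 162 & 397\\
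$F_>$ & 0.24 & 0.34 & 0.35 & 0.30 & 0.25 & 0.22\\
$w$ & 0.090 & 0.22 & 0.30 & 0.33 & 0.30 & 0.26\\
$B_{\rm t}$ & 0.75 & 0.72 & 0.72 & 0.73 & 0.74 & 0.74\\ \hline
\end{tabular}
\end{table}

\subsection{${\rm t}+\He\to\Li+{\rm n}$}

Detailed balance relates the cross section of reaction (\ref{eq:sec}) to that
of $\Li({\rm n,t})\He$ at the neutron energy $E_{\rm n}=\frac23(E-\Eth)$:
\begin{equation}
 \sigma(E)=\frac{3(E-\Eth)}{2E}\,\sigma_{\rm nt}(E_{\rm n}).
\end{equation}
The evaluated values are approximately $\sigma_{\rm nt}=0.24$, 0.21, 0.16,
0.085 and 0.04 b at $E_{\rm n}=1$, 2, 3, 5 and 10 MeV~\cite{ENDF}. They give
$\sigma\simeq55$, 83, 84, 60 and 38 mb at $E=9.9$, 11.4, 12.9, 15.9 and
23.4 MeV. We use $\sigma_0=50$ mb for $\Eth<E<25$ MeV and zero above, which is
on the low side where most of the tritons are. Reference~\cite{Jedamzik} used
a constant 38 mb.

The triton loses its energy to Maxwellian electrons~\cite{NRL},
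\begin{equation}
\begin{split}
 -\frac{dE}{d\ell}&=\frac{4\pi\alpha^2n_e\ln\Lambda}{m_ev^2}\,G(x),
 \qquad x^2=\frac{m_ev^2}{2T},\\
 G(x)&=\frac4{\sqrt\pi}\int_0^xs^2e^{-s^2}ds\le\frac{4x^3}{3\sqrt\pi}.
\end{split}
\label{eq:stop}
\end{equation}
At $T\sim10$ keV, positrons are negligible and
$\ln\Lambda\simeq\ln(T/\omega_p)\simeq15$, where $\omega_p$ is the plasma
frequency. The triton is slower than the electrons, with $x^2=0.22$ for
$E=12$ MeV and $T=10$ keV. This weakens the stopping considerably.

We use the upper bound on $G$ and define $z=(T/10\,{\rm keV})^{1/2}$. Then
\begin{equation}
 -\frac1{n_e}\frac{dE}{d\ell}
 =1.98\times10^{-23}\ {\rm MeV\,cm^2}\;z^{-3}\sqrt{E/{\rm MeV}}.
\end{equation}
The triton stops within milliseconds, so the expansion plays no role. With
$n_{\rm He}/n_e=0.0704$, the probability that it makes $^6$Li is
\begin{equation}
\begin{split}
 &\int_{\Eth}^E\frac{n_{\rm He}\,\sigma\,dE''}{|dE''/d\ell|}
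 =P_0\,z^3\,y(E),\\
 &P_0=3.55\times10^{-4},\\
 &y(E)=\sqrt{\min(E,25)}-\sqrt{8.39},
\end{split}
\label{eq:P}
\end{equation}
where $E$ is in MeV and $y=0$ below threshold. This agrees with the efficiency
of $10^{-4}$--$10^{-3}$ quoted for non-thermal tritons in
Ref.~\cite{PPreview}.

Two corrections to Eq.~(\ref{eq:P}) nearly cancel. The exact $G$ raises the
yield by about 15\% at 10 keV, and by more at lower temperatures. Nuclear
collisions lower it by about 20\%, if we allow 3 b for t+p and count every
collision as a loss. We omit both. Coulomb losses to ions, photon drag and the
in-flight destruction of $^6$Li are effects of a few percent or less.

The number of $^6$Li nuclei per spallation is thus
$B_{\rm t}P_0z^3w$. Here $B_{\rm t}=\Gamma_{\rm tn}/\Gamma_{\rm sp}$ is the
triton branching ratio, and
\begin{equation}
 w=\frac1N\int_{\Eth}^\Delta y(E)\,F(E)\,dE .
 \label{eq:w}
\end{equation}
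As Table~\ref{tab:spec} shows, $w$ stays close to 0.3 for
$\Delta=40$--100 MeV.

\subsection{Branching ratio and dependence on the nuclear model}
\label{sec:model}

We estimate $B_{\rm t}$ by closure. The three spectator nucleons form a triton
with probability $S$. The dnn and pnnn channels share the remainder $1-S$, and
they open at least 6.26 MeV higher. We place all of this strength at the dnn
threshold, which overestimates its phase space, and neglect exchange for it.
This gives
\begin{equation}
 \frac{1-B_{\rm t}}{B_{\rm t}}\simeq\frac{1-S}{S}\,
 \frac{N_{\rm d}(\Delta-6.26\,{\rm MeV})}{N(\Delta)},
 \label{eq:br}
\end{equation}
where $N_{\rm d}$ is $N$ computed with $M_{\rm d}$ alone. The result is
0.72--0.75, and we adopt $B_{\rm t}=0.7$.

The main uncertainty is the neglect of final-state interactions. We test it in
the opposite limit, in which n and t leave together in the $P$-wave resonances
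of $^4$H. These lie 3--6 MeV above threshold~\cite{Tilley}, and we place them
at 5 MeV.

In the Gaussian model, the strength for exciting one oscillator quantum at
momentum transfer $Q$ is proportional to $\lambda e^{-\lambda}$, with
$\lambda=3Q^2/(16a)$. Neglecting the decay momentum, the triton has
$q_{\rm t}=3Q/4$ and carries three quarters of the recoil energy. With $E$ and
$\Delta$ in MeV, the spectrum becomes
\begin{equation}
 F(E)\propto E^{3/2}e^{-0.190E}
 \bigl(\Delta-5-\tfrac43E\bigr)^2 .
\end{equation}
It gives $w=0.21$, 0.38 and 0.47 for $\Delta=40$, 60 and 80 MeV.

The two limits agree within a factor of 1.6, because in both the hard tritons
come from recoil. On this basis we assign $w$ an uncertainty of a factor of
two. This is an estimate and not a rigorous bound. If one dropped $M_{\rm x}$,
in violation of isospin, $w$ would fall to 0.014--0.026 over the same range.

\subsection{Comparing secondary $^6$Li with stau-catalyzed fusion}

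The numerator of Eq.~(\ref{eq:old}) must be replaced by
\begin{equation}
 \Gamma_{\rm CF}+B_{\rm t}P_0z^3w\,\Gamma_{\rm sp}.
 \label{eq:new}
\end{equation}
For fast spallation the yield now tends to a constant instead of zero. With
$w=0.3$ this constant is $7\times10^{-5}z^3$.

The rate of Refs.~\cite{Hamaguchi,PPS} gives
$\Gamma_{\rm CF}\simeq3\times10^{-9}$ s$^{-1}$ at 8 keV. The new term is
therefore the larger one once $\Gamma_{\rm sp}\gtrsim5\times10^{-5}$ s$^{-1}$.
It also exceeds the first term for the slow rates quoted in
Ref.~\cite{Kohri14} at 5 keV, $\Gamma_{\rm CF}\sim10^{-10}$ s$^{-1}$ and
$\Gamma_{\rm sp}\sim10^{-5}$ s$^{-1}$.

\section{Light element abundances and allowed parameter space}
\label{sec:ab}

We take a baryon-to-photon ratio of $6.1\times10^{-10}$ and a helium mass
fraction of 0.247. Then
\begin{equation}
\begin{split}
 H&=\frac1{2t}=3.8\times10^{-5}z^4\ {\rm s^{-1}},\\
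 n_{\rm p}&=1.46\times10^{16}z^6\ {\rm cm^{-3}},
 \quad n_{\rm He}=0.082\,n_{\rm p}.
\end{split}
\end{equation}
The recombination rate
$N_A\langle\sigma v\rangle=7900\,T_9^{-1/2}$ cm$^3$s$^{-1}$mol$^{-1}$ of
Ref.~\cite{PPS} and its inverse give, per stau,
\begin{equation}
\begin{split}
 \Gamma_{\rm r}&=4.6\times10^{-5}z^5\ {\rm s^{-1}},\\
 \Gamma_{\rm i}&=7.2\times10^{13}z^2e^{-34.7/z^2}\ {\rm s^{-1}}.
\end{split}
\end{equation}
The yields of free and bound staus obey
\begin{equation}
\begin{split}
 \dot Y_{\rm f}&=-(\Gamma_{\rm r}+1/\tau)Y_{\rm f}
 +\Gamma_{\rm i}Y_{\rm b},\\
 \dot Y_{\rm b}&=\Gamma_{\rm r}Y_{\rm f}
 -(\Gamma_{\rm i}+\Gamma_{\rm sp}+1/\tau)Y_{\rm b}.
\end{split}
\end{equation}

For $\Gamma_{\rm sp}$ above both $(E_b/T)H\simeq10^{-3}$ s$^{-1}$ and $1/\tau$,
the bound population is quasi-static. Free staus are then consumed at the rate
$\Gamma_{\rm r}\Gamma_{\rm sp}/(\Gamma_{\rm sp}+\Gamma_{\rm i})$. Since
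$\Gamma_{\rm i}$ changes by a factor $e$ when $T$ changes by 3\%, we replace
this rate by $\Gamma_{\rm r}\,\theta(z_*-z)$, where
$\Gamma_{\rm i}(z_*)=\Gamma_{\rm sp}$.

Because $dt=-2\,dz/(zH)$, we have $\Gamma_{\rm r}dt=-\xi\,dz$ with the constant
$\xi=2.42$. The probability that a stau spalls a nucleus in the interval $dz$
is then $p(z)\,dz$, with
\begin{equation}
 p(z)=\xi\,e^{-\xi(z_*-z)}\,e^{-t(z)/\tau},\qquad z<z_* .
 \label{eq:p}
\end{equation}

Part of the $^6$Li is burnt by $\Li({\rm p},\alpha)^3$He. The leading term of
the rate is
$N_A\langle\sigma v\rangle=3.73\times10^{10}\,T_9^{-2/3}
\exp(-8.413\,T_9^{-1/3})$ in the same units~\cite{CF}. With
$u=u_0z^{-2/3}$ and $u_0=17.25$, this means
$n_{\rm p}\langle\sigma v\rangle/H=3.22\,(u_0/u)\,e^{u_0-u}$. A nucleus made at
$z$ survives with probability $e^{-\mathcal D}$, where
\begin{equation}
\begin{split}
 \mathcal D(z)&=9.67\,u_0e^{u_0}\int_u^\infty\frac{e^{-s}}{s^2}\,ds\\
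 &\simeq0.505\,z^{4/3}e^{u_0-u}.
\end{split}
\end{equation}
The number of surviving $^6$Li nuclei per initial stau is
\begin{equation}
\begin{split}
 \epsilon_{\rm Li}&=B_{\rm t}P_0\,w\,R,\\
 R&=\int_0^{z_*}p(z)\,z^3e^{-\mathcal D(z)}\,dz .
\end{split}
\label{eq:eLi}
\end{equation}

We calculate deuterium from the same history, so that the two bounds can be
compared directly. A neutron is captured by a proton before it decays with
probability $f=0.93z^6/(1+0.93z^6)$. This follows from
$\langle\sigma v\rangle=7.3\times10^{-20}$ cm$^3$s$^{-1}$ and a neutron
lifetime of 878 s. We count every event without a triton as dnn, which
maximizes the deuterium, and find
\begin{equation}
 \epsilon_{\rm D}=\int_0^{z_*}p(z)
 \bigl[1-B_{\rm t}+(2-B_{\rm t})f(z)\bigr]dz .
 \label{eq:eD}
\end{equation}
Each abundance changes by
$\Delta(X/{\rm H})=1.53\times10^{10}\,\epsilon_XY_{\stau}$, where
$Y_{\stau}=n_{\stau^-}/s$ is the yield before any decays.

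\begin{table}[t]
\caption{Yields per stau and upper bounds on $Y_{\stau}$ for
$m_{\stau}=350$ GeV and $\sin\theta_\tau=0.8$. The columns correspond to
$\Delta=20$, 30, 40, 60 and 80 MeV. The labels (a) and (b) refer to the
observational inputs described in the text.}
\label{tab:res}
\begin{tabular}{lccccc}\hline
$\delta m$ [MeV] & 41 & 51 & 61 & 81 & 101\\ \hline
$\tau$ [$10^4$ s] & 580 & 103 & 25 & 2.6 & 0.45\\
$\Gamma_{\rm tn}$ [s$^{-1}$] & 0.0029 & 0.023 & 0.093 & 0.57 & 1.9\\
$T(z_*)$ [keV] & 9.3 & 9.8 & 10.2 & 10.8 & 11.2\\
$R$ & 0.31 & 0.32 & 0.30 & 0.15 & 0.0090\\
$10^5\,\epsilon_{\rm Li}$ & 0.70 & 1.8 & 2.3 & 1.2 & 0.067\\
$\epsilon_{\rm D}$ & 0.42 & 0.42 & 0.39 & 0.20 & 0.015\\ \hline
\multicolumn{6}{l}{Upper bound on $10^{16}\,Y_{\stau}$}\\
D/H (a) & 11 & 11 & 12 & 23 & 300\\
$^6$Li (a) & 3.8 & 1.5 & 1.2 & 2.2 & 39\\
D/H (b) & 2.5 & 2.5 & 2.7 & 5.3 & 70\\
$^6$Li (b) & 0.29 & 0.11 & 0.091 & 0.17 & 3.1\\ \hline
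\end{tabular}
\end{table}

Table~\ref{tab:res} gives the results. They depend little on the normalization
of $\Gamma_{\rm sp}$, and hence on the point-like approximation for $|\psi|^2$.
A factor of ten in $\Gamma_{\rm sp}$ moves $T(z_*)$ by 7\%. For a very
long-lived stau, $R$ varies only from 0.31 to 0.37 as $T(z_*)$ goes from 9 to
11.5 keV.

For comparison, catalysis by a stable particle gives
$^6{\rm Li/H}\simeq8\times10^{-8}$ at $10^{-2}$ particles per
baryon~\cite{PPS}. This is $6\times10^{-6}$ nuclei per particle. At
$\delta m=50$--60 MeV, spallation makes three to four times as much.

The stau abundance cancels in the ratio of Eqs.~(\ref{eq:eLi}) and
(\ref{eq:eD}), and the lifetime nearly cancels. For
$50\lesssim\delta m\lesssim100$ MeV we obtain our main result,
\begin{equation}
 \Delta(^6{\rm Li/H})\simeq(4\text{--}6)\times10^{-5}\;
 \Delta({\rm D/H}).
 \label{eq:main}
\end{equation}
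It does not depend on any observed lithium abundance.

We compare it with two sets of observations. In both we use the standard
prediction $^7{\rm Li/H}=4.5\times10^{-10}$ of Ref.~\cite{Jittoh11} to convert
isotopic ratios.

(a) The inputs of Ref.~\cite{Jittoh11} at $2\sigma$ are
${\rm D/H}<3.2\times10^{-5}$ and $^6{\rm Li}/^7{\rm Li}<0.090$. With a standard
value ${\rm D/H}=2.5\times10^{-5}$, they require
$\Delta({\rm D/H})<7\times10^{-6}$ and $^6{\rm Li/H}<4.0\times10^{-11}$. The
limit on $^3$He/D is weaker than that on D/H for these yields.

(b) The presently recommended value is
${\rm D/H}=(2.508\pm0.030)\times10^{-5}$~\cite{Poulin}, and the prediction is
$(2.439\pm0.037)\times10^{-5}$~\cite{Pitrou}. They require
$\Delta({\rm D/H})<1.6\times10^{-6}$ at $2\sigma$. The $2\sigma$ limit
$^6{\rm Li}/^7{\rm Li}<0.007$ in HD~84937~\cite{Wang} gives
$^6{\rm Li/H}<3.2\times10^{-12}$.

Consider $\delta m=50$--100 MeV. The $^6$Li bound is 7--10 times stronger than
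the D/H bound with set (a), and 20--30 times stronger with set (b). From the
old D/H bound to the new $^6$Li bound, the gain is about 100. At the old D/H
boundary, Eq.~(\ref{eq:main}) predicts
$^6{\rm Li/H}\simeq(3\text{--}4)\times10^{-10}$. This exceeds even the presolar
value of $1.5\times10^{-10}$~\cite{Jedamzik}.

Halo stars may destroy $^6$Li more efficiently than $^7$Li~\cite{Fields}. The
stellar bounds then weaken by the ratio of the two depletion factors. The
interstellar gas of the Small Magellanic Cloud is free from depletion in
stellar atmospheres. There, $\log N(^7{\rm Li\,I})=10.26$ and
$\log N(^6{\rm Li})<9.30$ at $3\sigma$~\cite{Molaro}, so the isotopic ratio is
below 0.11. This is close to input (a). It gives a bound comparable to, and
nominally 1.4--2 times stronger than, the present D/H bound.

Finally we consider the thermal yield $Y_{\stau}=2\times10^{-13}$, at which
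Ref.~\cite{Jittoh11} fits $^7$Li. We solve Eqs.~(\ref{eq:eLi}) and
(\ref{eq:eD}) for the lifetime, with $w=0.27$, and convert it to $\delta m$ by
Eq.~(\ref{eq:life}):
\begin{equation}
\begin{array}{lll}
 \text{D/H (a):}&\tau<2.7\times10^3\,{\rm s},&\delta m>108\ {\rm MeV},\\
 \text{D/H (b):}&\tau<2.0\times10^3\,{\rm s},&\delta m>112\ {\rm MeV},\\
 ^6\text{Li (a):}&\tau<1.9\times10^3\,{\rm s},&\delta m>113\ {\rm MeV},\\
 ^6\text{Li (b):}&\tau<1.3\times10^3\,{\rm s},&\delta m>118\ {\rm MeV}.
\end{array}
\end{equation}
These lifetimes share an uncertainty of about 15\% from $\Gamma_{\rm sp}$ and
from the step approximation. The new bound narrows the region in which the stau
can reduce $^7$Li. It does not close that region, because $^7$Be captures staus
earlier, at $t\sim10^3$ s.

\section{Summary}
\label{sec:sum}

We calculated the energy spectrum of the tritons from stau-induced spallation
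of $^4$He and followed their fusion with ambient helium. Fast spallation does
not remove the $^6$Li constraint, and Eq.~(\ref{eq:old}) must be corrected as
in Eq.~(\ref{eq:new}). A long-lived stau leaves about $2\times10^{-5}$ nuclei
of $^6$Li, several times more than it would make by catalysis.

For $\delta m=50$--100 MeV, the excess of $^6$Li is tied to that of deuterium
by Eq.~(\ref{eq:main}). For $\delta m=50$--80 MeV we find
$Y_{\stau}\lesssim(1\text{--}2)\times10^{-16}$ with the earlier data. With the
present stellar limit, and no preferential depletion of $^6$Li, this becomes
$Y_{\stau}\lesssim(1\text{--}2)\times10^{-17}$.

The $^6$Li bounds scale as $(B_{\rm t}\sigma_0w)^{-1}$. They rest on the same
nuclear model as the existing spallation rates, and we estimate that they are
uncertain by a factor of two. A four-nucleon calculation of $w$ with realistic
forces would reduce this uncertainty.

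\appendix
\section{Amplitude and phase-space integrals}

\subsection{Hadronic matrix element}

Let $\bm R_3$ be the center of mass of nucleons 1--3, and define
$\bm s_i=\bm r_i-\bm R_3$ and $\bm\rho=\bm r_4-\bm R_3$. The spatial wave
functions of Ref.~\cite{Jittoh11} are
\begin{equation}
\begin{split}
 \psi_{\rm He}&\propto e^{-a\sum_{i=1}^3\bm s_i^2}\,e^{-3a\bm\rho^2/4},\\
 \psi_{\rm t}&\propto e^{-a_{\rm t}\sum_{i=1}^3\bm s_i^2}.
\end{split}
\end{equation}
Their parameters are $a=9/(16R_{\rm He}^2)$ and
$a_{\rm t}=1/(2R_{\rm t}^2)$, with $R_{\rm He}=1.49$ fm and
$R_{\rm t}=1.928$ fm. The overlap of the normalized three-body factors is
$\sqrt S$. The normalized function of $\bm\rho$ has the Fourier transform
$\phi(q)=(8\pi/3a)^{3/4}e^{-q^2/3a}$.

The current is $\sum_iO_i\delta^3(\bm r_i)$, where $O=\tau^-$ or
$g_A\tau^-\bm\sigma$. As in Ref.~\cite{Jittoh11}, the wave function of the
helium center of mass is replaced by the constant $\psi$. The conjugate of the
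final state contains
$\exp(-i\bm q_{\rm t}\cdot\bm R_3-i\bm q_{\rm n}\cdot\bm r_4)$.

For $i=4$ the delta function sets $\bm R_3=-\bm\rho$, and the spatial integral
is $\psi\sqrt S\,\phi(q_{\rm t})$.

For $i\le3$ it sets $\bm R_3=-\bm s_i$ and $\bm r_4=\bm\rho-\bm s_i$. In the
product of the two three-body factors, each component of $\bm s_i$ has the
variance $1/[3(a+a_{\rm t})]$. The integral is therefore
\begin{equation}
 \psi\sqrt S\,\phi(q_{\rm n})
 \exp\Bigl[-\frac{(\bm q_{\rm t}+\bm q_{\rm n})^2}{6(a+a_{\rm t})}\Bigr].
\end{equation}

The operator $\sum_{i=1}^4O_i$ annihilates the totally antisymmetric
spin--isospin state of $^4$He. The spin--isospin factors for $i\le3$ thus add
up to minus the factor for $i=4$, which gives $M_{\rm d}-M_{\rm x}$. The square
of that factor, summed over spins and components, is $(1+3g_A^2)/2$. There are
four choices for the free nucleon, and Eq.~(\ref{eq:amp}) follows.

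\subsection{Spectrum and norm}

Each of the three terms in $\langle(M_{\rm d}-M_{\rm x})^2\rangle$ has the form
\begin{equation}
 e^{-b_1E-b_2E'}\,\frac{\sinh(b_3\sqrt{EE'})}{b_3\sqrt{EE'}} .
\end{equation}
The coefficients, in MeV$^{-1}$, are
\begin{equation}
\begin{array}{c|ccc}
 &b_1&b_2&b_3\\ \hline
 M_{\rm d}^2&0.37962&0&0\\
 M_{\rm x}^2&0.12399&0.16846&0.14342\\
 M_{\rm d}M_{\rm x}&0.25181&0.08423&0.07171
\end{array}
\end{equation}
and the three terms enter with weights $1$, $1$ and $-2$.

Put $U=\Delta-E$. The first term contributes
$\frac{16}{105}U^{7/2}e^{-b_1E}$ to $F/\sqrt E$. For the other two we expand
the hyperbolic sine and use
$\Gamma(j+\frac32)/(2j+1)!=\sqrt\pi/(2\cdot4^jj!)$. Each contributes
\begin{equation}
 \frac{\sqrt\pi\,e^{-b_1E}}{2\,b_2^{7/2}}
 \sum_{j=0}^\infty\frac1{j!}
 \Bigl(\frac{b_3^2E}{4b_2}\Bigr)^{j}h_{j+3/2}(b_2U),
\end{equation}
where
\begin{equation}
\begin{split}
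 h_k(s)&=\frac1{\Gamma(k)}\int_0^s(s-x)^2x^{k-1}e^{-x}dx\\
 &=\bigl[(s-k)^2+k\bigr]\frac{\gamma(k,s)}{\Gamma(k)}
 +\frac{(s-k-1)s^ke^{-s}}{\Gamma(k)}
\end{split}
\end{equation}
and $\gamma$ is the lower incomplete gamma function. The series converges
factorially. Table~\ref{tab:F} lists the main values used in
Eq.~(\ref{eq:w}).

\begin{table}[h]
\caption{$F(E)/\sqrt E$ in MeV$^{7/2}$. Energies are in MeV.}
\label{tab:F}
\begin{tabular}{r|cccccc}\hline
$\Delta$ & $E=10$ & 15 & 20 & 25 & 30 & 40\\ \hline
20 & 41.9 & 3.89 & 0 & & & \\
30 & 298 & 123 & 24.4 & 1.53 & 0 & \\
40 & 858 & 519 & 201 & 54.0 & 8.84 & 0\\
60 & 3290 & 2350 & 1340 & 630 & 257 & 27.2\\
80 & 8900 & 5710 & 3640 & 2020 & 1020 & 211\\
100 & 20200 & 10900 & 7160 & 4270 & 2350 & 620\\ \hline
\end{tabular}
\end{table}

For the norm, note that before the angular average each exponent is a quadratic
form in $\bm q_{\rm t}/\sqrt{2m_{\rm t}}$ and
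$\bm q_{\rm n}/\sqrt{2m_{\rm n}}$. A rotation that preserves $W=E+E'$
diagonalizes it. The eigenvalues are $\bar b\pm d$, with
$\bar b=(b_1+b_2)/2$ and $d=\frac12[(b_1-b_2)^2+b_3^2]^{1/2}$. Integrating at
fixed $W$, we find that each term contributes to $N$ the amount
\begin{equation}
 \frac{\pi}{4d}\int_0^\Delta W(\Delta-W)^2\,e^{-\bar bW}I_1(dW)\,{\rm d}W,
\end{equation}
where $I_1$ is the modified Bessel function. The first term alone gives
$N_{\rm d}$.

\begin{thebibliography}{99}
\bibitem{Pospelov} M.~Pospelov, Phys. Rev. Lett. {\bf 98}, 231301 (2007).
\bibitem{Hamaguchi} K.~Hamaguchi, T.~Hatsuda, M.~Kamimura, Y.~Kino and
T.~T.~Yanagida, Phys. Lett. B {\bf 650}, 268 (2007).
\bibitem{PPS} M.~Pospelov, J.~Pradler and F.~D.~Steffen, JCAP {\bf 11}, 020
(2008), arXiv:0807.4287.
\bibitem{Jittoh06} T.~Jittoh, J.~Sato, T.~Shimomura and M.~Yamanaka, Phys.
Rev. D {\bf 73}, 055009 (2006).
\bibitem{Citron} M.~Citron {\it et al.}, Phys. Rev. D {\bf 87}, 036012 (2013).
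\bibitem{Jittoh07} T.~Jittoh {\it et al.}, Phys. Rev. D {\bf 76}, 125023
(2007).
\bibitem{Bird} C.~Bird, K.~Koopmans and M.~Pospelov, Phys. Rev. D {\bf 78},
083010 (2008).
\bibitem{Jittoh11} T.~Jittoh, K.~Kohri, M.~Koike, J.~Sato, K.~Sugai,
M.~Yamanaka and K.~Yazaki, Phys. Rev. D {\bf 84}, 035008 (2011),
arXiv:1105.1431.
\bibitem{Kohri14} K.~Kohri {\it et al.}, Phys. Rev. D {\bf 90}, 035003 (2014),
arXiv:1403.1561.
\bibitem{Sato16} J.~Sato, T.~Shimomura and M.~Yamanaka, arXiv:1604.04769.
\bibitem{Dimopoulos} S.~Dimopoulos, R.~Esmailzadeh, L.~J.~Hall and
G.~D.~Starkman, Astrophys. J. {\bf 330}, 545 (1988).
\bibitem{KKM} M.~Kawasaki, K.~Kohri and T.~Moroi, Phys. Rev. D {\bf 71},
083502 (2005).
\bibitem{Jedamzik} K.~Jedamzik, Phys. Rev. Lett. {\bf 84}, 3248 (2000).
\bibitem{Cyburt} R.~H.~Cyburt, J.~Ellis, B.~D.~Fields and K.~A.~Olive, Phys.
Rev. D {\bf 67}, 103521 (2003).
\bibitem{Kaplinghat} M.~Kaplinghat and A.~Rajaraman, Phys. Rev. D {\bf 74},
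103004 (2006).
\bibitem{PP} M.~Pospelov and J.~Pradler, Phys. Rev. D {\bf 82}, 103514 (2010).
\bibitem{ENDF} D.~A.~Brown {\it et al.}, Nucl. Data Sheets {\bf 148}, 1
(2018); A.~D.~Carlson {\it et al.}, {\it ibid.} {\bf 148}, 143 (2018).
\bibitem{NRL} J.~D.~Huba, {\it NRL Plasma Formulary} (Naval Research
Laboratory), section on relaxation rates.
\bibitem{PPreview} M.~Pospelov and J.~Pradler, Annu. Rev. Nucl. Part. Sci.
{\bf 60}, 539 (2010).
\bibitem{Tilley} D.~R.~Tilley, H.~R.~Weller and G.~M.~Hale, Nucl. Phys. A
{\bf 541}, 1 (1992).
\bibitem{CF} G.~R.~Caughlan and W.~A.~Fowler, At. Data Nucl. Data Tables
{\bf 40}, 283 (1988).
\bibitem{Poulin} As quoted by V.~Poulin, J.~Froustey, C.~Pitrou and
T.~L.~Smith, arXiv:2607.20635, Appendix A.
\bibitem{Pitrou} C.~Pitrou, A.~Coc, J.-P.~Uzan and E.~Vangioni, Mon. Not. R.
Astron. Soc. {\bf 502}, 2474 (2021).
\bibitem{Wang} E.~X.~Wang {\it et al.}, Mon. Not. R. Astron. Soc. {\bf 509},
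1521 (2022), arXiv:2110.03822.
\bibitem{Fields} B.~D.~Fields and K.~A.~Olive, JCAP {\bf 10}, 078 (2022).
\bibitem{Molaro} P.~Molaro {\it et al.}, arXiv:2407.10818.
\end{thebibliography}

\end{document}
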